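\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Three-coloring t-perfect graphs of large odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is t-perfect if its stable set polytope is determined by the bounds $0\le x\le 1$, the edge inequalities and the odd-circuit inequalities. Such a graph has fractional chromatic number at most 3, but may need 4 colors. Seb\H{o} conjectured that 3 colors suffice in the absence of triangles. The best known general bound is 130.

We prove that every t-perfect graph of sufficiently large odd girth is 3-colorable. More precisely, a graph of odd girth $g$ with no odd wheel as a t-minor has circular chromatic number $2+O(1/g)$ as $g\to\infty$. This order of magnitude is best possible.

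It follows that every h-perfect graph without short odd holes is $(\omega+1)$-colorable, so the 4-color conjecture of Shepherd and Seb\H{o} holds for t-perfect graphs without short odd holes. We also bound the gap between the weighted chromatic number of a t-perfect graph of large odd girth and its fractional relaxation.
\end{abstract}

\section{Introduction}
All graphs are finite and simple. For a graph $G$ and $c\in\mathbb{Z}_+^{V(G)}$, let $\chi(G,c)$ be the least number of stable sets, repetitions allowed, which cover each vertex $v$ at least $c_v$ times. Let $\chi_f(G,c)$ be the value of the linear relaxation of this problem, and $\omega(G,c)$ the largest weight of a clique. We omit $c$ when all weights are 1. The \emph{odd girth} of $G$ is the length of a shortest odd circuit, and is infinite if there is none.

A graph is \emph{h-perfect} if its stable set polytope is determined by the non-negativity, clique and odd-hole inequalities. The \emph{t-perfect} graphs, which go back to Chv\'atal \cite{Chv}, are the h-perfect graphs without $K_4$. Their fractional chromatic number depends only on the odd girth:

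\begin{thm}[Sbihi, Uhry \cite{SU}]\label{thm-su}
Every t-perfect graph $G$ of finite odd girth $g$ satisfies $\chi_f(G)=2+\frac{2}{g-1}$.
\end{thm}

So $\chi=\lceil\chi_f\rceil$ holds for a t-perfect graph exactly when it is 3-colorable. This is known for claw-free graphs (Bruhn and Stein \cite{BS}), for which Benchetrit \cite{Ben14} obtained the round-up formula with arbitrary weights, and for $P_5$-free graphs (Bruhn and Fuchs \cite{BF}). It fails in general: Laurent and Seymour \cite[p.~1207]{Sch} and Benchetrit \cite{Ben16} found t-perfect graphs of chromatic number 4. Both examples contain triangles.

Two conjectures remain. Shepherd and Seb\H{o} conjectured that \emph{every t-perfect graph is 4-colorable} (see \cite{BF}). Seb\H{o} made the stronger conjecture that \emph{every triangle-free t-perfect graph is 3-colorable} (see \cite{BS,Ben14}). The first constant bound is recent:

\begin{thm}[Chudnovsky, Cook, Davies, Oum, Tan \cite{CCDOT}]
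Every t-perfect graph is $199053$-colorable.
\end{thm}

Novakovi\'c and Weltge \cite{NW} lowered this bound to 130. Both proofs first reduce to graphs without short odd circuits, and nearly all the colors are spent on that case: the argument of \cite{NW} uses 124 colors for odd girth at least 15. We determine the exact number of colors when the odd girth is large:

\begin{thm}\label{thm-three}
Every t-perfect graph of odd girth at least $10^{13}$ is 3-colorable.
\end{thm}

This follows from a statement on the \emph{circular chromatic number} $\chi_c(G)$. It is the least $r\ge1$ for which $V(G)$ can be mapped to $\mathbb{R}/\mathbb{Z}$ with adjacent vertices at distance at least $1/r$, and it satisfies $\chi=\lceil\chi_c\rceil$ (see \cite{Zhu}). The only property of t-perfect graphs that we use is that they have no odd wheel as a t-minor (see Section 2).

\begin{thm}\label{thm-circ}
Let $g\ge10^{13}$. Every graph $G$ of odd girth at least $g$ with no odd wheel as a t-minor satisfies
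\[ \chi_c(G)\le 2+\frac{10^8}{g}. \]
\end{thm}

Odd circuits show that the order $1/g$ is optimal. Since $\chi_c\le 2+1/k$ is equivalent to having a homomorphism to the circuit $C_{2k+1}$, every t-perfect graph of odd girth at least $10^{13}k$ maps to $C_{2k+1}$.

The closest earlier results exclude subdivisions of $K_4$ as subgraphs. Catlin \cite{Cat} proved that graphs without an odd $K_4$ are 3-colorable, and Gerards and Shepherd \cite{GS} extended this to graphs all of whose subgraphs are t-perfect. Gerards \cite{Ger} showed that a non-bipartite graph with neither an odd $K_4$ nor an odd $K_3^2$ maps to its shortest odd circuit. In our setting only induced configurations are excluded, so Menger's theorem is not available. We use instead its metric version for two paths \cite{AHJKW,GP}. We also grow a maximal connected bipartite subgraph, an idea familiar from the coloring of graphs with an excluded odd minor (see for example \cite{Ste}). The use of levels and odd-wheel t-minors to color t-perfect graphs comes from \cite{CCDOT}.

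The paper is organized as follows. Section 2 collects definitions and tools. Section 3 reduces theorem \ref{thm-circ} to two lemmas and describes the obstructions that we need. The two lemmas are proved in Sections 4 and 5. Section 6 gives the consequences for h-perfect graphs and weighted colorings.

\section{Basic definitions and properties}
We write $d_G$ for the distance in $G$ and $B_G(X,r)$ for the set of vertices at distance at most $r$ from $X$. This set is a \emph{ball} when $X$ is a single vertex. A set of vertices is called connected or bipartite if it induces such a graph. Two sets or subgraphs \emph{touch} if they share a vertex or are joined by an edge. An \emph{odd hole} is an induced odd circuit of length at least 5.

A \emph{t-contraction} at a vertex whose neighborhood is stable contracts all edges incident with that vertex. A \emph{t-minor} is obtained by vertex deletions and t-contractions. An \emph{odd wheel} consists of an odd circuit and one further vertex adjacent to all of it; in particular $K_4$ is an odd wheel. Odd wheels are not t-perfect, and Gerards and Shepherd \cite{GS} proved that \emph{t-minors of t-perfect graphs are t-perfect}. Hence theorem \ref{thm-circ} implies theorem \ref{thm-three}.

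\begin{prop}\label{prop-basic}
Let $G$ be a triangle-free graph.
\begin{itemize}
\item[i)] If the odd girth of $G$ exceeds $2k(2r+1)+1$, then every union of $k$ balls of radius $r$ is bipartite.
\item[ii)] If $C$ is a shortest odd circuit of $G$, then $d_C$ and $d_G$ agree on $C$. A vertex outside $C$ has at most two neighbors on $C$, and if it has two then they are at distance 2 on $C$.
\end{itemize}
\end{prop}
\begin{proof}
Each component of the union in i) has diameter less than $k(2r+1)$, and a non-bipartite graph of diameter $s$ has an odd circuit of length at most $2s+1$. In ii), a shortcut would form a shorter odd closed walk with one of the two arcs of $C$. The assertion on neighbors follows.
\end{proof}

We use the following theorem with $d=4$, and we put $\rho=516$ throughout. It was found independently, with another constant, by Georgakopoulos and Papasoglu \cite{GP}.

\begin{thm}[Albrechtsen, Huynh, Jacobs, Knappe, Wollan \cite{AHJKW}]\label{thm-menger}
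Let $G$ be a graph, $X,Y\se V(G)$ and $d\ge1$ an integer. Either $G$ has two $X$--$Y$ paths at distance at least $d$ from each other, or some ball of radius $129d$ meets every $X$--$Y$ path.
\end{thm}

Let $w\geq 3$ be an integer. A \emph{$w$-map} of $G$ is a map $\theta\colon V(G)\to\mathbb{R}/\mathbb{Z}$ such that $\theta(x)-\theta(y)$ is within $1/w$ of $1/2$ for every edge $xy$. Its existence gives $\chi_c(G)\le 2+\frac{4}{w-2}$. The map is \emph{tight} on the edge $xy$ if $\theta(x)-\theta(y)=1/2$, and \emph{tight on} a set of vertices if it is tight on every edge inside that set. A bipartite graph has a $w$-map which is tight everywhere.

If $\theta$ and $\theta'$ are $w$-maps and $\theta'$ is tight on an edge, then $\theta-\theta'$ changes by at most $1/w$ along this edge. It does not change at all if $\theta$ is tight there too.

\begin{prop}\label{prop-glue}
Let $f\colon V(G)\to\mathbb{Z}\cup\{\infty\}$ change by at most 1 along each edge, and let $j\in\mathbb{Z}$. Let $\theta$ and $\theta'$ be $w$-maps of the subgraphs induced by $\{f\le j+w\}$ and $\{f\ge j\}$ respectively, both tight on $\{j\le f\le j+w\}$. Then $G$ has a $w$-map equal to $\theta$ on $\{f\le j\}$ and to $\theta'$ on $\{f\ge j+w\}$.
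\end{prop}
\begin{proof}
On each component of $\{j\le f\le j+w\}$, the difference $\theta'-\theta$ is a constant $\alpha\in[0,1)$. Use $\theta+\alpha(f-j)/w$ on that component.
\end{proof}

\section{Graphs with no odd wheel as a t-minor}
In part 3.1 we state a stronger form of theorem \ref{thm-circ}, suited to induction, and derive it from two lemmas. Part 3.2 contains the obstructions on which the first lemma rests.

\subsection{Reduction to two lemmas}
Fix an integer $w\ge1000\rho$ and put
\[ \lambda=100\rho w,\qquad \mu=200\rho w. \]
Let $\mathcal{G}$ be the class of graphs of odd girth at least $50\mu$ with no odd wheel as a t-minor. It is closed under taking induced subgraphs. By proposition \ref{prop-basic}, in a graph of $\mathcal{G}$ every union of five balls of radius $\mu$ is bipartite.

\begin{thm}\label{thm-main}
Let $G\in\mathcal{G}$ and let $X$ be a set of at most four vertices of $G$. Then $G$ has a $w$-map which is tight on $B_G(X,\mu)$.
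\end{thm}

\begin{proof}[Proof of theorem \ref{thm-circ}]
Take $w=\lfloor g/(10^4\rho)\rfloor$. Then $w\ge1000\rho$, $g\ge 50\mu$ and $w-2\ge g/10^7$, so theorem \ref{thm-main} gives the bound.
\end{proof}

Given a non-empty set $H$ of vertices of a connected graph $G$, the \emph{level} of a vertex is its distance from $H$. We write $G[i,j]$ for the subgraph induced by the levels from $i$ to $j$. A \emph{descent} is a path along which the level decreases by 1 at each step.

Let $C$ be an odd hole of $G[3w+2,\infty]$. An \emph{exit} of $C$ is a path which meets $C$ exactly in its first vertex, ends at a vertex of level $3w$ (its \emph{foot}), and has all its other vertices at higher levels. Three exits $P_1,P_2,P_3$ are \emph{independent} if:
\begin{itemize}
\item their feet are pairwise at distance more than $20w$ in $G$, and
\item the sets $V(P_i)\sm V(C)$ are pairwise at distance at least 4 in the subgraph induced by the vertices of $C,P_1,P_2,P_3$.
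\end{itemize}

\begin{lem}\label{lem-hub}
Let $G\in\mathcal{G}$ be connected and let $X\se V(G)$ with $1\le|X|\le4$. There is a set $H\supseteq B_G(X,\mu)$ whose levels satisfy:
\begin{itemize}
\item[i)] $G[0,2w-1]$ is bipartite, and $G[0,2w]$ is not bipartite unless $H=V(G)$,
\item[ii)] $G[8,16w]$ is bipartite,
\item[iii)] no odd hole of $G[3w+2,\infty]$ has three independent exits.
\end{itemize}
\end{lem}

\begin{lem}\label{lem-outer}
Let $G$ and $H$ be as in lemma \ref{lem-hub}, with $H\ne V(G)$. Suppose that theorem \ref{thm-main} holds for all graphs with fewer vertices than $G$. Then $G[4w,\infty]$ has a $w$-map which is tight on $G[4w,5w]$.
\end{lem}

\begin{proof}[Proof of theorem \ref{thm-main}]
We use induction on $|V(G)|$. We may assume that $G$ is connected and not bipartite, and that $X\neq\varnothing$. Take $H$ from lemma \ref{lem-hub}. By i) and ii), the graphs $G[0,w+8]$ and $G[8,5w]$ have $w$-maps which are tight everywhere. Apply proposition \ref{prop-glue} twice, with $f$ the level. With $j=4w$, it combines the second of these maps with the map of lemma \ref{lem-outer}. With $j=8$, it combines the result with the first. The final map is tight on $H$.
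\end{proof}

\subsection{Three obstructions}
In this part $G$ is triangle-free and has no odd wheel as a t-minor. An \emph{odd $K_4$} is a subdivision of $K_4$ in which the four triangles have become odd circuits. The next statement is essentially the known description of the subdivisions of $K_4$ which are not t-perfect, due to Barahona and Mahjoub (see \cite[Chapter 68]{Sch}).

\begin{prop}\label{prop-k4}
In an induced odd $K_4$ of $G$, two disjoint paths among the six have length 1 and the other four are even. In particular, each branch vertex is an end of a path of length 1.
\end{prop}
\begin{proof}
Each triangle contains an even number of even paths, so the even paths form a cut $\delta(A)$ of $K_4$ with $|A|\le2$. If $A=\varnothing$, then t-contractions at vertices of degree 2 produce $K_4$. If $A=\{y\}$, then a t-contraction at $y$ leads to the previous case. So $A=\{y,y'\}$, and the odd paths are the $yy'$-path and the opposite one. If one of them, say the first, has length at least 3, then a t-contraction at $y$ leads to the case $A=\{y'\}$.
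\end{proof}

Let $C$ be an odd hole and $x\notin V(C)$. If $x$ has at least two neighbors on $C$, they divide $C$ into paths called \emph{sectors}. Exactly one sector is odd. Otherwise there would be at least three, and t-contractions at the other vertices of $C$ would produce an odd wheel, as in \cite{CCDOT}. The \emph{shadow} of $x$ is the path obtained from $C$ by deleting the inner vertices of the odd sector. If $x$ has a single neighbor on $C$, its shadow is that neighbor. In both cases the neighbors of $x$ are at even distances along its shadow.

\begin{prop}\label{prop-two}
Let $C$ be an odd hole of $G$ and let $x,y\notin V(C)$ both have a neighbor on $C$. Suppose that they are at distance at least 4 in the subgraph induced by $V(C)\cup\{x,y\}$. If $G$ has induced $xy$-paths of both parities whose inner vertices do not touch $C$, then the shadows of $x$ and $y$ do not touch.
\end{prop}
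\begin{proof}
We can merge $x$ and $y$ by t-contractions along the even path. The merged vertex has only one odd sector. So the neighbors of $x$ and $y$ lie at even distances along a subpath of $C$, and it suffices to show that on this path the neighbors of one vertex all precede those of the other.

Suppose not, and consider the subgraph induced by $C$ and the odd path. By t-contractions, merge any two consecutive neighbors which belong to the same vertex. This leaves $q_1,\ldots,q_m$ with $m\ge3$, adjacent alternately to $x$ and $y$, starting with $x$ say. If $m=3$, we have an odd $K_4$ with branch vertices $x,q_1,q_2,q_3$ in which the three paths at $q_2$ are even. If $m\ge4$, delete the vertices strictly between $q_2$ and $q_{m-1}$. We obtain a subdivision of $K_4$ with branch vertices $x,y,q_1,q_m$ and six odd paths. In both cases the proof of proposition \ref{prop-k4} gives $K_4$ as a t-minor.
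\end{proof}

A \emph{tripod} is a subgraph $Y$ which is a subdivision of $K_{1,3}$ with three branches of length at least 2, and whose chords are restricted as follows: if there are any, they all join one inner vertex $v$ of a branch to inner vertices of one other branch, at even distance from $v$ in $Y$.

\begin{prop}\label{prop-tripod}
Let $C$ be an odd hole of $G$ and $Y$ a tripod disjoint from $C$. Suppose that the vertices of $Y$ with a neighbor on $C$ are exactly its leaves $x_1,x_2,x_3$, and that no two of their shadows touch. Let $C_{ij}$ be the circuit formed by the $x_ix_j$-path of $Y$ and the arc of $C$ which lies between the shadows of $x_i$ and $x_j$ and avoids the third shadow. Then one of $C_{12},C_{13},C_{23}$ is even.
\end{prop}
\begin{proof}
Suppose that all three are odd. Delete the inner vertices of the shadows. Let $y_i$ be the neighbor of $x_i$ on $C$ if it is unique, and $y_i=x_i$ otherwise. Apart from the chords of $Y$, what remains of $C$ and $Y$ induces an odd $K_4$. Its branch vertices are $y_1,y_2,y_3$ and the center $o$ of $Y$. No path at $o$ has length 1, so by proposition \ref{prop-k4} there are chords. Say they join a vertex $v$ of the second branch to the third branch.

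The neighbors of $v$ on the third branch are at even distances from each other, so t-contractions merge them into one vertex $p$. Now delete the inner vertices of the $y_2y_3$-path; there is at least one, as the shadows do not touch. We obtain an induced subdivision of $K_4$ with branch vertices $o,v,p,y_1$. Its circuit through $o,v,p$ is odd by the parity of the chords. Its circuits through $o,v,y_1$ and $o,p,y_1$ come from $C_{12}$ and $C_{13}$. Hence the fourth circuit is odd too. No path at $y_1$ has length 1, and the proof of proposition \ref{prop-k4} gives $K_4$ as a t-minor.
\end{proof}

\section{Proof of lemma \ref{lem-hub}}
We grow $H$ in breadth-first order, refusing any vertex which would bring $H$ close to itself with the wrong parity. A refused vertex can then be reached from $H$ with either parity. Part 4.2 shows that three such parities can be prescribed at once, and part 4.3 deduces ii) and iii).

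\subsection{The construction of $H$}
Consider a set of vertices, each colored black or white. A \emph{twist} of this set is a walk of $G$ between two of its vertices which is odd if they have the same color and even otherwise.

Let $M$ be a tree of $G$ containing $X$ with as few vertices as possible, and color it properly. It has no twist of length at most $3\mu$. Indeed, the path of $M$ between the ends of such a twist would have length at least $47\mu$. At most six vertices of $M$ belong to $X$ or have degree other than 2, so this path would have more than $3\mu$ consecutive inner vertices of neither kind. Replacing them by the twist would give a smaller connected subgraph containing $X$.

Put $H_0=B_G(V(M),\mu)$ and extend the coloring along shortest paths from $M$. Then $H_0$ is connected and has no twist of length at most $\mu$.

Start with $H=H_0$, whose vertices have \emph{round} 0. In round $r=1,2,\ldots$, examine one at a time the vertices outside $H_0$ which have not yet been examined and have a neighbor in $H$ of round $r-1$. Such a vertex has round $r$. Give it the color opposite to that neighbor, and add it to $H$ if this creates no twist of length at most $4w$. Otherwise \emph{reject} it and forget its color. At the end, $H$ is connected and has no twist of length at most $4w$, and the rejected vertices are those of level 1. Moreover:
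\begin{equation}\label{eq-round}
\text{\emph{a vertex of round $r$ has no neighbor in $H$ of round less than $r-1$.}}
\end{equation}
Each vertex of $H$ is joined to $H_0$ by a \emph{backward path} in $H$, along which the round decreases by 1 at each step.

Let $v$ be rejected in round $r$ and let $p$ be a neighbor of $v$ in $H$ of round $r-1$. Because of the odd girth, the twist which caused the rejection is not closed. So it joins $v$ to a vertex $p'\in H$ of round at most $r$. Adding the edge $pv$ gives a twist of $H$, whose length must be exactly $4w+1$. We fix one such twist and call it the \emph{gap} of $v$:
\[ p,\ v=g_1,\ g_2,\ \ldots,\ g_{4w}=v',\ p'. \]
The vertices $p$ and $p'$ have the same color. By the odd girth, a shorter $pp'$-path would also be a twist, so the gap is a shortest path of $G$. The level of $g_k$ is $\min(k,4w+1-k)$: a shorter path from $g_k$ to $H$ would form a shorter twist with one of the two parts of the gap. Finally, backward paths extend the gap to a twist of $H_0$ of length at most $4w+2r$, so $r\ge3$.

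Statement i) follows. Indeed, color $G[0,2w-1]$ along descents; an edge with ends of equal color would give a twist of length less than $4w$. If $H\ne V(G)$, then $H$ and any gap contain an odd circuit of $G[0,2w]$.

\subsection{Legs and handles}
A \emph{leg} at a rejected vertex $v$ is an induced path of $G-H$ which starts at a vertex of level at least 3 (its \emph{tip}) and is of one of two kinds:
\begin{itemize}
\item a \emph{direct} leg ends at $v$ and has no other vertex of level 1;
\item a \emph{reverse} leg ends at $v'$ and has no other vertex of level 1, except possibly $v$, in which case its $vv'$-subpath is odd.
\end{itemize}
All neighbors in $H$ of the last vertex have the same color. We give the last vertex the other color and extend this properly along the leg. Thus an edge between a leg and $H$ has ends of equal color only if it is incident with the vertex $v$ of a reverse leg.

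\begin{prop}\label{prop-link}
Let $v_1,v_2,v_3$ be rejected vertices of rounds $r_1\le r_2\le r_3$, pairwise at distance more than $10w$. Let $L_i$ be a leg at $v_i$ with tip $x_i$. Suppose that $L_1$ is direct and that no two of the legs touch. Then:
\begin{itemize}
\item[i)] there is a properly colored induced $x_1x_2$-path with vertices in $H$, $L_1$ and $L_2$,
\item[ii)] there is a tripod with leaves $x_1,x_2,x_3$ and vertices in $H$, $L_1$, $L_2$ and $L_3$, which is properly colored apart from its chords.
\end{itemize}
Statement i) does not require $v_3$ or $L_3$.
\end{prop}
\begin{proof}
Let $p_i,p_i'$ be the ends of the gap of $v_i$. Put $q_i=p_i$ if $L_i$ is direct and $q_i=p_i'$ otherwise. Let $R_i$ be a backward path from $q_i$, and let $N_i$ be the set of neighbors of $v_i$ in $H$. We claim that:
\begin{equation}\label{eq-avoid}
\text{\emph{if $L_j$ is reverse, then $N_j$ touches neither $H_0$ nor any $R_i$ with $i\le j$.}}
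\end{equation}
Indeed, by \eqref{eq-round} a vertex of $H$ which touches $N_j$ has round at least $r_j-2\ge1$. If it lies on $R_i$, it is therefore within distance 2 of $q_i$, whose round is at most $r_j$. This gives $d_G(q_i,v_j)\le4$, whereas this distance is at least $4w$ for every $i\le j$.

So $H_0$, $R_1$, $R_2$, $L_1$ and $L_2$ induce a connected and properly colored graph. An induced $x_1x_2$-path $P$ of this graph proves i). It contains $L_1$ and $L_2$.

Now add $R_3$ and $L_3$. By \eqref{eq-avoid}, an edge of the resulting induced graph has ends of equal color only if it joins $v_2$ to $R_3$, with $v_2$ an inner vertex of $L_2$. Without using these edges, take a shortest path from $x_3$ to $P$, and let $z$ be its last vertex before $P$. Then $z$ has level at most 1. If $v_2$ is an inner vertex of $L_2$, then $z\notin N_2$. This is because a vertex of $N_2$ has no neighbor in $V(P)\cap H$ by \eqref{eq-avoid}, and is too far from $v_1$ and $v_2'$ to be adjacent to them.

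If $z$ has one neighbor on $P$, the two paths form the required tripod. Otherwise, first replace by $z$ the part of $P$ strictly between the first and last neighbors of $z$. In both cases the center has level at most 1, so the branches have length at least 2. Every chord joins $v_2$ to an inner vertex of the third branch which has the same color.
\end{proof}

Let $C$ be an odd hole which does not touch $H$. A \emph{handle} of $C$ at $v$ consists of a direct leg at $v$, a reverse leg at $v$ and a subpath $I$ of $C$ such that:
\begin{itemize}
\item each leg is disjoint from $C$, and its tip is its only vertex with a neighbor on $C$;
\item $I$ contains the shadows of both tips;
\item the two legs induce opposite colorings of $I$.
\end{itemize}
Here a leg induces the proper coloring of $I$ in which the neighbors of the tip have the color opposite to the tip.

The last condition will always come from the following remark. The ball $B_G(v,30w)$ is bipartite and contains the gap, which is an odd path between two vertices $p,p'$ of the same color. Hence:
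\begin{equation}\label{eq-opp}
\begin{array}{c}
\text{\emph{propagating the colors from $p$ and from $p'$ along walks in $B_G(v,30w)$}}\\
\text{\emph{gives opposite colors to every vertex of this ball.}}
\end{array}
\end{equation}

\begin{prop}\label{prop-handles}
An odd hole $C$ which does not touch $H$ cannot have three handles, no two of which touch, at vertices pairwise at distance more than $10w$.
\end{prop}
\begin{proof}
Number the handles by non-decreasing round and let $I_1,I_2,I_3$ be their subpaths. Call the arc of $C$ between two of these subpaths \emph{improper} if the colors of its ends do not extend to a proper coloring of it. Choose the direct leg of the first handle. Choose the legs of the other two so that both arcs at $I_1$ are improper. Since $C$ is odd, the third arc is improper too. So for the tripod of proposition \ref{prop-link}, the three circuits of proposition \ref{prop-tripod} are odd: a contradiction.
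\end{proof}

\subsection{Proof of statements ii) and iii)}
\begin{proof}[Proof of iii)]
Suppose that $C$ has independent exits $P_1,P_2,P_3$. Walk along $P_i$ from its foot to the first vertex $x_i$ with a neighbor on $C$. Within this subpath take an induced path from $x_i$ to the foot, and extend it by a descent to a rejected vertex $v_i$. This is a direct leg. A shortest $x_iv_i'$-path in the graph induced by this leg and the inner vertices of the gap of $v_i$ is a reverse leg. The gap has no vertex above level $2w$. So it does not touch $C$, and the two legs agree down to the foot. By \eqref{eq-opp} they give opposite colors to $x_i$.

The vertices added to $P_i$ have level less than $3w$ and lie within distance $7w$ of its foot. Hence legs with different indices do not touch, and the $v_i$ are pairwise at distance more than $10w$. By proposition \ref{prop-link}.i), any two of the $x_i$ are joined by induced paths of both parities whose inner vertices do not touch $C$. By proposition \ref{prop-two} their shadows do not touch. Taking these shadows as the subpaths $I_i$, we obtain three handles which contradict proposition \ref{prop-handles}.
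\end{proof}

\begin{proof}[Proof of ii)]
For each vertex $c$ of $G[8,16w]$, fix a descent from $c$ to a rejected vertex $v$. Let $S(c)$ consist of the vertices of level at least 7 on this descent and the vertices of level at least 5 on the gap of $v$. They all lie within distance $20w$ of $c$.

Suppose that ii) fails. Consider the pairs $(C,Z)$ in which $Z$ is a set of vertices of $G[8,16w]$, pairwise at distance more than $100w$ in $G$, and $C$ is an odd circuit each of whose vertices lies in $G[8,16w]$ or in some $S(c)$ with $c\in Z$. Choose a pair with $C$ shortest. We may assume that $S(c)$ meets $C$ for every $c\in Z$. We may also assume that $|Z|\ge3$. Indeed, if $|Z|\le2$ then $C$ has a vertex at distance more than $100w$ from $Z$; it lies in $G[8,16w]$ and can be added to $Z$.

By this choice, $C$ is a shortest odd circuit of the graph $F$ induced by $C$ and the sets $S(c)$, $c\in Z$. Fix $c\in Z$ and its rejected vertex $v$. Every vertex of $C$ which has level less than 8 and touches the descent or the gap belongs to $S(c)$. We construct a handle of $C$ at $v$ inside $B_G(v,30w)$.

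\emph{Case 1: the gap touches $C$.} Follow the gap from $v$ to the first vertex with a neighbor on $C$, and do the same from $v'$. This gives a direct and a reverse leg. Each tip either belongs to $S(c)$, or has level 4 and has a single neighbor on $C$, which lies on the gap. The vertices of the gap of level at least 5 form a path of $F$. So by proposition \ref{prop-basic}.ii), both shadows lie on a subpath $I$ of $C$ of length at most $8w+4$.

\emph{Case 2: the gap does not touch $C$.} Then the descent meets $C$. Let $x$ be its lowest vertex with a neighbor on $C$. Either $x\in S(c)$, or $x$ has level 6 and a single neighbor on $C$. So its shadow $I$ has length at most 2. The descent from $x$ to $v$ is a direct leg. A shortest $xv'$-path in the graph induced by this leg and the inner vertices of the gap is a reverse leg.

In both cases \eqref{eq-opp} shows that we have a handle. It lies in $B_G(c,46w)$, so three members of $Z$ contradict proposition \ref{prop-handles}.
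\end{proof}

\section{Proof of lemma \ref{lem-outer}}
We consider a minimal counterexample to a slightly stronger statement. Part 5.1 describes pieces which can be removed from it and then put back. In part 5.2, two applications of theorem \ref{thm-menger} produce such a piece.

We first record two consequences of lemma \ref{lem-hub}. If an odd hole $C$ of $G[3w+2,\infty]$ had three vertices of level at most $10w$ pairwise at distance more than $50w$, descents from them would contain three independent exits. Hence:
\begin{equation}\label{eq-twoballs}
\text{\emph{the vertices of $C$ of level at most $10w$ lie in two balls of $G$ of radius $50w$.}}
\end{equation}
In particular, given any three balls of radius $\mu$, the hole $C$ has a vertex of level more than $10w$ outside them.

Next, let $K$ be a set of vertices of level at least $4w$ and let $X$ be any set of at most four vertices. The set $B_G(X,\mu)$ is bipartite and $G[0,2w]$ is not, so $K\cup B_G(X,\mu)\neq V(G)$. By the hypothesis of the lemma:
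\begin{equation}\label{eq-ind}
\text{\emph{the graph induced by $K\cup B_G(X,\mu)$ has a $w$-map which is tight on $B_G(X,\mu)$.}}
\end{equation}

\subsection{Removable pieces}
Call a vertex \emph{low} if its level is between $4w$ and $6w$, and \emph{high} if its level exceeds $6w$. Let $\Lambda$ be the vertex set of $G[4w,5w]$. Consider the induced subgraphs $T$ of $G$ which consist of all low vertices and some high vertices. Let $W(T)$ be the union of $\Lambda$ and of the components of $T-\Lambda$ which have no high vertex. Deleting high vertices can only enlarge $W(T)$. We prove:
\begin{center}
\emph{every such graph $T$ has a $w$-map which is tight on $W(T)$.}
\end{center}
This implies the lemma. Let $T$ be a counterexample with as few vertices as possible, and put $W=W(T)$. A \emph{small ball} is a ball of $T$ of radius at most $10\rho$.

\begin{prop}\label{prop-red}
Let $S$ be the union of a set $S_0\se\Lambda$ and at most two small balls. Let $K$ be a component of $T-S$, and let $K^+$ be the subgraph induced by $V(K)\cup S$. The following conditions cannot all hold:
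\begin{itemize}
\item[a)] $K$ has a high vertex at distance more than $20\rho$ in $T$ from the balls;
\item[b)] every path of $K^+$ from one of the balls to $S_0$ or to the other ball has more than $2w$ high vertices;
\item[c)] $K^+$ has a $w$-map $\theta_1$ which is tight on the set of vertices within distance $2w$, in $K^+$, of $S$ or of a low vertex.
\end{itemize}
\end{prop}
\begin{proof}
Suppose that they hold. Obtain $T'$ from $T$ by deleting all vertices as in a). By minimality, $T'$ has a $w$-map $\theta_0$ which is tight on $W(T')\supseteq W$. We shall correct $\theta_1$ so that it agrees with $\theta_0$ on $S$.

Give length 0 to the edges with both ends in $W$ and length 1 to the others. Let $\ell$ be the resulting distance in $K^+$. Choose real numbers $\psi(x)$, $x\in S$, congruent to $\theta_0(x)-\theta_1(x)$ modulo 1, as follows. On $S_0$ and at the center of each ball, take $\psi\in[0,1)$. On the rest of each ball, take the value within $10\rho/w$ of the value at the center; it exists because $\theta_1$ is tight there. We claim that:
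\begin{equation}\label{eq-lip}
|\psi(x)-\psi(y)|\le \ell(x,y)/w\quad\text{for all }x,y\in S.
\end{equation}
All values lie in $[-\frac12,\frac32]$. So by b) we need only consider two vertices of the same ball, or two vertices of $S_0$.

Let $x,y$ lie in the same ball. We may assume that $\ell(x,y)<20\rho$. Each vertex of a path which realizes $\ell(x,y)$ is within distance $20\rho$ of the ball or of $W$, and in the second case it is low. So the path lies in $T'$ and $\theta_1$ is tight on it. Along it, $\theta_0-\theta_1$ changes by at most $\ell(x,y)/w$, and \eqref{eq-lip} follows.

Let $x,y\in S_0$. We may assume that $\ell(x,y)<w$. A path from $\Lambda$ to a high vertex has at least $w$ edges of length 1, so a path $P$ which realizes $\ell(x,y)$ has only low vertices. Suppose that a vertex of $P$ is not in $W(T')$. Follow a path of $T'-\Lambda$ from it to a first high vertex. Either this path meets one of the balls, or it ends at a high vertex of $K$, which is within distance $20\rho$ of a ball since it belongs to $T'$. Both outcomes contradict b). So $P$ lies in $W(T')$, both maps are tight on it, and $\psi(x)=\psi(y)$. This proves \eqref{eq-lip}.

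Put $\psi=0$ on the set $Z$ of vertices $x$ of $K^+$ with $\ell(x,S)\ge2w$. Inequality \eqref{eq-lip} still holds on $S\cup Z$. It holds on all of $K^+$ for the usual extension
\[ \psi(x)=\min\{\psi(y)+\ell(x,y)/w\colon y\in S\cup Z\}. \]
On each edge of $K^+$, either $\psi$ vanishes at both ends or, by c), $\theta_1$ is tight. So $\theta_1+\psi$ is a $w$-map of $K^+$. It is tight on $W\cap V(K^+)$ and equals $\theta_0$ on $S$. Using it on $K$ and $\theta_0$ elsewhere, we obtain a $w$-map of $T$ which is tight on $W$: a contradiction.
\end{proof}

\subsection{Finding a removable piece}
A \emph{finger} is a pair $(v,F)$, where $v\in V(T)$ and $F$ is a component of $T-B_T(v,\rho)$ which has a high vertex at distance more than $50\rho$ from $v$ in $T$. The graph $T$ is not bipartite, so fingers exist by \eqref{eq-twoballs}. Choose one with $|V(F)|$ minimum, and let $F^+$ be the graph induced by $F$ and $B_T(v,\rho)$.

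By proposition \ref{prop-red} with $S=B_T(v,\rho)$, the graph $F^+$ is not bipartite. Let $C$ be a shortest odd circuit of $F^+$, and let $c$ be a high vertex of $C$ outside $B_G(v,\mu)$. Let $F'\se F$ be the component of $T-B_T(v,3\rho)$ which contains $c$.

If $F'$ has no vertex of level $6w+1$, put $X=\{v\}$. Otherwise let $Q$ be the union of $C$, a shortest path of $T$ from $C$ to the set of low vertices, and a descent from the end $q$ of this path to level $4w-1$. In this case let $X$ consist of $v$, $q$ and the centers of the two balls given by \eqref{eq-twoballs} for $C$. Then:
\begin{equation}\label{eq-Q}
\begin{array}{c}
\text{\emph{every vertex of $Q$ outside $B_G(X,50w)$ belongs to $T$}}\\
\text{\emph{and is at distance more than $4w$ in $T$ from all low vertices.}}
\end{array}
\end{equation}

\paragraph{Step 1: $F'$ has a vertex $a$ of level $6w+1$ with $d_G(a,X)>\lambda$.}
Suppose not. We apply proposition \ref{prop-red} to $K=F'$ and $S=B_T(v,3\rho)$; only c) needs a proof. Let $A$ be the set of low vertices of $K^+$, together with $S$ if $S$ is within distance $5w$ of them in $K^+$. Let $f$ be the distance from $A$ in $K^+$.

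The set $\{f\le3w\}$ lies in $G[8,16w]$, so it has a $w$-map which is tight everywhere. A vertex with $2w\le f\le 3w$ is within distance $3w$ of $S$ or of a vertex of $F'$ of level $6w+1$, so it lies in $B_G(X,\mu)$. Hence proposition \ref{prop-glue}, with $j=2w$, combines the tight map with the map of \eqref{eq-ind}. The result is tight on $\{f\le2w\}$. If $S\not\se A$, the vertices within distance $2w$ of $S$ have $f>3w$ and lie in $B_G(X,\mu)$, so it is tight there as well. This proves c), a contradiction.

\medskip
In particular $Q$ is defined. Let $D$ be a descent from $a$ to a vertex $b$ of level $3w$, and let $z$ be its vertex of level $4w-1$. The vertices of $D$ above $z$ belong to $F$. Let $T_1$ be the subgraph of $G$ induced by $T$ and $D$, and let $F_1$ be the one induced by $F^+$ and $D$. In both graphs the part of $D$ from $z$ to $b$ is a pendant path. Put $N=B_{T_1}(V(D),60\rho)$. Then $N\se B_G(a,4w)$, and each vertex of $N\cap V(T)$ is within distance $60\rho+1$ of a low vertex in $T$. So by \eqref{eq-Q}, $Q$ is disjoint from $N$.

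Choose a vertex $u$ of $F_1$ such that $B_{F_1}(u,\rho)$ meets every path of $F_1$ from $C$ to $b$, with $d_{F_1}(C,u)$ minimum. There is such a vertex, since $b$ qualifies.

\paragraph{Step 2: $u$ is within distance $50\rho$ of $D$ in $F_1$.}
Otherwise the ball $B_{F_1}(u,\rho)$ misses $D$, so it meets every path of $F^+$ from $C$ to $a$. In particular it meets $F'$. Hence it misses $B_T(v,\rho)$ and equals $B_T(u,\rho)$. Let $c'$ be a high vertex of $C$ outside $B_G(u,\mu)$. The high vertices $a$ and $c'$ are at distance more than $50\rho$ from $u$ in $T$, and they lie in different components of $F^+-B_T(u,\rho)$. One of these components misses the connected set $B_T(v,\rho)$. It is then a component of $T-B_T(u,\rho)$ properly contained in $F$, which contradicts the choice of the finger.

\medskip
Put $U=B_{F_1}(u,3\rho)$. By Step 2, $U$ and its neighbors in $T_1$ lie in $N$, so $U$ does not touch $C$.

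\paragraph{Step 3: an odd hole near $D$.}
A ball of $F_1$ of radius $\rho$ which meets all paths from $C$ to $U$ would also meet all paths from $C$ to $b$. It would meet a shortest path from $C$ to $U$, so its center would be closer to $C$ than $u$ is. Therefore theorem \ref{thm-menger} gives two paths from $C$ to $U$ at distance at least 4 in $F_1$.

Let $x,x'$ be the last vertices of these paths with a neighbor on $C$. They belong to $F^+$. By proposition \ref{prop-basic}.ii), their shadows have length 0 or 2, and so they are disjoint. Join $x$ to $x'$ by an induced path using only $U$ and the remaining parts of the two paths. The two arcs of $C$ between the shadows have different parities, so one of them completes this path to an odd hole $C^*$. This hole meets both $C$ and $U$, and its levels are at least $4w-1$. Each of its vertices outside $U$ is joined to $C$ in $F_1-U$.

Let $F_b$ be the component of $b$ in $F_1-B_{F_1}(u,\rho)$, taken to be empty if $b$ lies in the ball. Go from $b$ along $D$ and then along a shortest path towards $u$ until $U$ is reached, and continue inside $U$ to $C^*$. Stopping at the first vertex of $C^*$, we obtain an exit $P_1$ of $C^*$ with foot $b$. It lies within distance $53\rho$ of $D$ in $F_1$, and each of its vertices is in $F_b$ or in $U$.

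\paragraph{Step 4: a second ball.}
Let $\Omega\se N$ be the set of vertices outside $C^*$ within distance 3 of $P_1$ in $T_1$. Let $Y$ be the set of vertices of level $4w-1$ outside $B_G(a,25w)$. Form a graph $\Gamma$ from the subgraph of $G$ induced by $(V(T)\sm\Omega)\cup V(C^*)\cup Y$, by joining any two vertices of $Y$ which are at distance at most $22w$ in $G$.

Suppose that $\Gamma$ has two paths from $C^*$ to $Y$ at distance at least 4. Each meets $Y$ only in its last vertex, so they are paths of $G$, and their ends are at distance more than $22w$ in $G$. Extend them by descents to level $3w$. By the definitions of $\Omega$ and $Y$, these two exits and $P_1$ are independent, contrary to lemma \ref{lem-hub}.iii).

So by theorem \ref{thm-menger}, some ball $B=B_\Gamma(y,\rho)$ meets all paths of $\Gamma$ from $C^*$ to $Y$. We have $B\se B_G(y,22\rho w)$. The graph $Q$ is a connected subgraph of $\Gamma$ which meets $C^*$ and $Y$, so $B$ meets $Q$. We define three sets.
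\begin{itemize}
\item $S_1=B_{F_1}(u,4\rho)\cap V(T)$. If this ball of $F_1$ has a vertex outside $T$, then $S_1\se\Lambda$. Otherwise $S_1$ is the small ball $B_T(u,4\rho)$.
\item If $B$ meets $Y$, let $S_2=B\cap V(T)$, which is contained in $\Lambda$. Otherwise $z\notin B$, because $Q$ misses $N$. In this case let $S_2$ be the small ball $B_T(y,\rho)$, which contains $B$.
\item $S_3=(\Omega\cap V(T))\sm V(F^+)$. Its vertices are within distance 3 of $z$, so $S_3\se\Lambda$.
\end{itemize}
Thus $S=S_1\cup S_2\cup S_3$ has the form required in proposition \ref{prop-red}. Let $c^*$ be a high vertex of $C^*$ outside $B_G(\{a,y\},\mu)$, and let $K$ be the component of $T-S$ which contains it. Condition a) holds.

\paragraph{Step 5: conditions b) and c) hold.}
We first show that $K$ misses $\Omega$. By the position of $P_1$, every vertex of $\Omega\cap V(F^+)$ lies in $S_1$ or in $F_b$. A path of $K$ from $c^*$ to $F_b$ can leave and re-enter $F^+$ only in the connected set $B_T(v,\rho)$, which misses $U$. Since $c^*$ is joined to $C$ in $F_1-U$, such a path would give a path of $F_1$ from $C$ to $b$ avoiding $B_{F_1}(u,\rho)$. This is impossible. So $K$ misses $\Omega$, and is therefore a subgraph of $\Gamma-B$.

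Now take a descent from a low vertex of $K^+$ to level $4w-1$. It must meet $S$, or end in $B$, or end outside $Y$. If it meets $S_1\cup S_3\se N$ or ends outside $Y$, then it starts within distance $28w$ of $a$. Otherwise it starts within distance $23\rho w$ of $y$, and either $S_2$ has a low vertex or $B$ meets $Y$. In this situation \eqref{eq-Q} shows that $B\cap V(Q)\se B_G(X,50w)$. Then the starting vertex and all of $S_2$ are within distance $\lambda/2$ of $X$, and hence at distance more than $\lambda/2$ from $a$.

It follows that $S$ and all low vertices of $K^+$ lie in $B_G(\{a,y\},\mu-2w)$, so c) holds by \eqref{eq-ind}. It also follows that:
\begin{equation}\label{eq-annulus}
\text{\emph{no low vertex $s$ of $K^+$ satisfies $28w<d_G(a,s)\le\lambda/2$.}}
\end{equation}

To prove b), we show that every path $P$ of $K^+$ between two of the sets $S_1,S_2,S_3$ has more than $2w$ high vertices. We may assume that $P$ starts in $S_1\cup S_3\se N$. If $P$ leaves $B_G(a,40w)$, we are done by \eqref{eq-annulus}. This covers the paths between $S_1$ and $S_3$, since they meet $B_T(v,\rho)$.

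So suppose that $P$ ends at a vertex of $S_2\cap B_G(a,40w)$. By the above, $B$ misses $Y$. Hence this end is within distance $2\rho$ in $T$ of a vertex of $Q$, and by \eqref{eq-Q} it is at distance more than $4w-2\rho$ in $T$ from all low vertices. The first vertex of $P$ is within distance $60\rho+1$ of a low vertex. So $P$ has more than $2w$ high vertices.

Conditions a), b) and c) all hold, which contradicts proposition \ref{prop-red}. This ends the proof of lemma \ref{lem-outer}, and hence of theorems \ref{thm-three}, \ref{thm-circ} and \ref{thm-main}.\qed

\section{H-perfect graphs, weighted colorings and remarks}
We first allow cliques. Seb\H{o} observed that \emph{every h-perfect graph with $\omega\ge3$ has a stable set which meets all its maximum cliques} (see \cite[Lemma 26]{BS}). He used this to show that his conjecture implies the bound $\omega+1$ for h-perfect graphs. His argument and theorem \ref{thm-three} give:

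\begin{cor}
Every h-perfect graph $G$ with no odd hole of length less than $10^{13}$ satisfies
\[ \chi(G)\le\omega(G)+1\le\lceil\chi_f(G)\rceil+1. \]
In particular, every t-perfect graph with no such odd hole is 4-colorable.
\end{cor}
\begin{proof}
We may assume that $\omega(G)\ge2$. Induced subgraphs of h-perfect graphs are h-perfect, so we can delete $\omega(G)-2$ stable sets and obtain a triangle-free t-perfect graph. Its odd girth is at least $10^{13}$, so it is 3-colorable.
\end{proof}

Benchetrit \cite{Ben14} raised the problem of bounding the gap between $\chi(G,c)$ and $\chi_f(G,c)$ for h-perfect graphs. For large odd girth, a single $w$-map handles all weights:

\begin{cor}
Let $g\ge10^{13}$ and let $G$ be a t-perfect graph of odd girth at least $g$. For every $c\in\mathbb{Z}_+^{V(G)}$:
\[ \chi(G,c)\le\Bigl\lceil\Bigl(1+\frac{10^8}{g}\Bigr)\,\omega(G,c)\Bigr\rceil. \]
In particular, $\chi(G,c)\le\lceil\chi_f(G,c)\rceil+1$ whenever $\omega(G,c)\le g/10^8$.
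\end{cor}
\begin{proof}
Let $k$ be the right-hand side, which we may assume positive. Take $w$ and a $w$-map $\theta$ as in the proof of theorem \ref{thm-circ}. Then $k(1-2/w)\ge\omega(G,c)$. Assign to each vertex $v$ the half-open arc of length $c_v$ centered at $k\theta(v)$ in $\mathbb{R}/k\mathbb{Z}$. It contains $c_v$ integer points, and adjacent vertices receive disjoint arcs. So the $k$ integer points define the required stable sets.
\end{proof}

We have not tried to optimize the constants. The proof uses the large odd girth at every stage, and our threshold is too large to improve the bound of 130 for arbitrary t-perfect graphs. Seb\H{o}'s conjecture asserts that $10^{13}$ can be replaced by 5 in theorem \ref{thm-three}. It remains open, as do the 4-color conjecture and the existence of a constant additive gap for all h-perfect graphs and all weights.

\end{document}
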